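\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Open Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{A dichotomy for weighted independent domination\\ in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted independent domination asks for a maximal independent set of minimum weight in a graph.
We show that, for every fixed $k$, it can be solved in polynomial time for $(P_6+kP_2)$-free graphs.
In particular, this settles the cases of $P_5$-free and $P_6$-free graphs, which were left open by Lozin, Malyshev, Mosca and Zamaraev.
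Together with known hardness results, our algorithm classifies all classes defined by one forbidden induced subgraph $H$:
the problem is polynomial-time solvable if $H$ is an induced subgraph of some $P_6+kP_2$, and otherwise it is NP-hard even without weights.
\end{abstract}

\section{Introduction}

In the \textsc{independent domination} problem one looks for a smallest set of vertices that is both independent and dominating,
that is, for a smallest inclusionwise maximal independent set. In \textsc{weighted independent domination} (WID) the vertices carry weights,
and the total weight is to be minimized. The unweighted problem is already NP-hard for line graphs \cite{YG80},
for graphs of large girth \cite{ZZ95,BL03} and for $2P_3$-free graphs \cite{Zve06}.
Weights can make a difference: for chordal graphs the unweighted problem is polynomial-time solvable \cite{Far82}, while WID is NP-hard \cite{Cha04}.

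This paper is about the complexity of WID for $H$-free graphs, where $H$ is a fixed graph.
The three unweighted hardness results above cover every $H$ other than the induced subgraphs of the graphs $P_6+kP_2$.
Among the remaining cases, efficient algorithms have been known for $P_4$-free graphs, for $kP_2$-free graphs,
which have polynomially many maximal independent sets \cite{BY89}, and for $(P_2+P_3)$-free graphs \cite{LMMZ20}.

Much of the work on the problem has been devoted to subclasses of $P_5$-free graphs.
Lozin, Mosca and Purcell \cite{LMP15} solved WID for $(P_5,F)$-free graphs for all but three graphs $F$ on at most five vertices.
Lozin, Malyshev, Mosca and Zamaraev \cite{LMMZ17} settled two of the three exceptions, namely $F=\overline{P_5}$ and $F=\overline{P_3+P_2}$.
They left open the case $F=C_5$, posed the case of all $P_5$-free graphs as an open problem,
and pointed out that $P_5$ and $P_6$ are the only connected graphs $H$ for which the complexity was undetermined.

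We resolve all the remaining cases, connected or not. The main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{For every fixed $k\ge 0$, WID can be solved in polynomial time for $(P_6+kP_2)$-free graphs.}
\end{quote}
The case $k=0$ already contains both polynomial-time results of \cite{LMMZ17} and the one of \cite{LMMZ20}.
The general case gives a complete dichotomy for $H$-free graphs (Theorem~\ref{thm:dichotomy}), which is the same with and without weights.

Our algorithm accepts weights of either sign, so it also finds a maximum weight independent set (the WIS problem).
WIS is known to be polynomial-time solvable for $P_5$-free graphs \cite{LVV14}, for $P_6$-free graphs \cite{GKPP22},
and for graphs with no $k$ disjoint and pairwise non-adjacent induced claws \cite{BM18}.
For $(P_6+kP_2)$-free graphs with $k\ge1$, the best earlier running time we are aware of is quasi-polynomial \cite{GL20}.

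The proof uses one deep result as a black box. Grzesik, Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk \cite{GKPP22}
constructed for every $P_6$-free graph a polynomial family of potential maximal cliques,
over which WIS is solved by the dynamic programming of \cite{BT01,FV10,LVV14}.
This does not solve WID directly, because a partial solution must remember which vertices of a separator it dominates, and separators can be large.
Our main contribution is to show that only polynomially many such subsets occur.
It then suffices to keep one partial solution for each neighbourhood, as is done in algorithms for graphs of bounded boolean-width \cite{BTV11}.
To pass from $P_6$ to $P_6+kP_2$ we also use a variant of Farber's argument for $2P_2$-free graphs \cite{Far89}.

Section~\ref{sec:tools} presents the two decomposition tools. Section~\ref{sec:traces} contains the counting results,
Section~\ref{sec:alg} the algorithm, and Section~\ref{sec:dichotomy} the dichotomy. We close this section with terminology and notation.

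\medskip
Graphs are finite and simple, and weights are rational numbers given in binary. We write $w(X)$ for the total weight of a set $X$.
The path on $n$ vertices is $P_n$, the disjoint union of $G$ and $H$ is $G+H$, and $kG$ consists of $k$ disjoint copies of $G$.
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.

Let $G=(V,E)$ be a graph and $X,A\subseteq V$. By $N(X)$ we denote the set of vertices outside $X$ with a neighbour in $X$,
and we put $N[X]=X\cup N(X)$ and $N_A(X)=N(X)\cap A$. Braces around a single vertex are dropped. Two sets of vertices are
\begin{itemize}
\item[--] \emph{anticomplete} if they are disjoint and no edge joins them,
\item[--] \emph{comparable} if one of them contains the other.
\end{itemize}
We apply graph terminology to a set $A$ through the induced subgraph $G[A]$.
Thus $A$ may be connected or $P_6$-free, and we speak of the components of $A$ and the maximal independent sets of $A$.
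The empty set has one maximal independent set, namely itself.
Throughout, $n\ge 2$ is an upper bound on the number of vertices of the graph under consideration.

A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $\beta(t)\subseteq V$ at each node $t$, such that the ends of every edge lie in a common bag
and, for every vertex $v$, the nodes whose bags contain $v$ form a non-empty subtree $T_v$.
A graph is \emph{chordal} if it has no induced cycle of length at least four.
We use two classical facts. Every chordal graph has a \emph{clique tree}, i.e.\ a tree decomposition whose bags are its maximal cliques.
Pairwise intersecting subtrees of a tree have a common node (the Helly property).

\section{Decomposition tools}
\label{sec:tools}

\subsection{Chordal completions}

A \emph{chordal completion} of $G$ is a chordal graph obtained from $G$ by adding edges.
It is \emph{minimal} if the set of added edges is inclusionwise minimal.
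A \emph{potential maximal clique} of $G$ is a maximal clique of some minimal chordal completion of $G$.

\begin{theorem}[{Bouchitt\'e and Todinca \cite[Theorem 3.15]{BT01}}]\label{thm:BT}
A set $\Omega\subseteq V(G)$ is a potential maximal clique of $G$ if and only if
\begin{enumerate}
\item[(a)] no component $D$ of $G-\Omega$ satisfies $N(D)=\Omega$, and
\item[(b)] for any two non-adjacent vertices $u,v\in\Omega$, some component $D$ of $G-\Omega$ satisfies $u,v\in N(D)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Grzesik, Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk \cite{GKPP22}}]\label{thm:GKPP}
Given a $P_6$-free graph $G$, one can compute in polynomial time a family $\cF$ of polynomially many subsets of $V(G)$ with the following property.
For every maximal independent set $J$ of $G$, there is a minimal chordal completion of $G$ that adds no edge incident to a vertex of $J$
and has all its maximal cliques in $\cF$.
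\end{theorem}

For a $P_6$-free set $A$, let $\cF(A)$ be the family that Theorem~\ref{thm:GKPP} gives for $G[A]$.
Conditions (a) and (b) can be tested in polynomial time, so we assume that all members of $\cF(A)$ are potential maximal cliques of $G[A]$.
Given a maximal independent set $J$ of $A$, we call a chordal completion of $G[A]$ \emph{suitable} for $J$
if it adds no edge incident to a vertex of $J$ and has all its maximal cliques in $\cF(A)$. Such a completion always exists.

Let $\cZ(A)$ consist of all unions of at most four members of
\[
\cF(A)\cup\{N_A(v): v\in V(G)\}.
\]
By Theorem~\ref{thm:GKPP}, there is an absolute constant $c\ge1$ such that
\begin{equation}\label{eq:Z}
|\cZ(A)|\le n^{c}.
\end{equation}
The letter $c$ denotes this constant in the rest of the paper.

\subsection{Removing the neighbourhood of an edge}

The next lemma is a form of the argument of Farber \cite{Far89}.
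It recovers a maximal independent set from its part outside the neighbourhood of a well-chosen edge.

\begin{lemma}\label{lem:edge}
Let $J\ne A$ be a maximal independent set of $A$. Choose $z\in A\setminus J$ with $N_J(z)$ inclusionwise minimal, and let $u\in N_J(z)$. Put
\[
A'=A\setminus N[\{z,u\}],\qquad R=N_A(z)\setminus N(u),\qquad J'=J\cap A'.
\]
Then $J'$ is a maximal independent set of $A'$, and $J\setminus J'=R\setminus N(J')$.
\end{lemma}
\begin{proof}
Since $J$ is independent and $u\in N_J(z)$, we have $J\setminus J'=N_J(z)\subseteq R\setminus N(J')$.
Let $v\in A\setminus J$ be non-adjacent to $u$. Then $v$ has a neighbour in $J'$,
for otherwise $N_J(v)\subseteq N_J(z)\setminus\{u\}$, against the choice of $z$.
Applied to the vertices of $A'\setminus J$, this shows that $J'$ is maximal in $A'$.
Applied to the vertices of $R\setminus J$, it shows that $R\setminus N(J')\subseteq J\cap R= J\setminus J'$.
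\end{proof}

The well-known bound for $kP_2$-free graphs (see \cite{BY89}) follows in the form in which we need it.

\begin{corollary}\label{cor:kP2}
For $k\ge 1$, a $kP_2$-free set has at most $n^{2k-2}$ maximal independent sets.
\end{corollary}
\begin{proof}
An edgeless set has just one, which covers $k=1$. In any other $kP_2$-free set, Lemma~\ref{lem:edge} shows that a maximal independent set is determined by $z$, $u$
and a maximal independent set of $A'$. As $A'$ is $(k-1)P_2$-free, induction completes the proof.
\end{proof}

\section{Traces of maximal independent sets}
\label{sec:traces}

Let $A$ and $S$ be disjoint sets of vertices of $G$. The \emph{trace} on $S$ of a maximal independent set $J$ of $A$ is the set $S\setminus N(J)$
of the vertices of $S$ that $J$ fails to dominate. We denote by $\tau(A,S)$ the number of distinct traces on $S$ of the maximal independent sets of $A$.
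This number depends only on $G[A\cup S]$. The following rules are immediate.

\begin{observation}\label{obs:product}
Let $S,S_1,\ldots,S_m$ be disjoint from $A$.
\begin{enumerate}
\item[(i)] If $S\subseteq S_1\cup\dots\cup S_m$, then $\tau(A,S)\le\tau(A,S_1)\cdots\tau(A,S_m)$.
\item[(ii)] If $A$ is the union of anticomplete sets $A_1$ and $A_2$, then $\tau(A,S)\le\tau(A_1,S)\,\tau(A_2,S)$.
\end{enumerate}
\end{observation}

The number of traces can be exponential even in $mP_3$: let $S$ contain one end of each path and let $A$ be the rest.
We will show that the following condition rules this out.

\begin{definition}
A pair $(A,S)$ is \emph{anchored} by a set $D$ if $D$ is connected, $D$ is anticomplete to $A$, and $S\subseteq N(D)$.
The pair is \emph{anchored} if it is anchored by some set.
\end{definition}

\subsection{Crossing pairs}

In this subsection $A$ and $S$ are disjoint, $J$ is a maximal independent set of $A$, and $U=S\setminus N(J)$ is its trace.

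\begin{definition}
Two non-adjacent vertices $x,x'\in A\setminus J$ form a \emph{crossing pair} for $J$ if $N_J(x)$ and $N_J(x')$ are incomparable,
and $N_U(x)$ and $N_U(x')$ are incomparable. \emph{Witnesses} of the pair are any vertices
\[
y\in N_J(x)\setminus N(x'),\quad y'\in N_J(x')\setminus N(x),\quad
b\in N_U(x)\setminus N(x'),\quad b'\in N_U(x')\setminus N(x).
\]
\end{definition}

\begin{proposition}\label{prop:path}
Let $(A,S)$ be anchored by $D$, and let $x,x'$ be a crossing pair with witnesses $y,y',b,b'$.
Then the set $D\cup\{x,x',y,y',b,b'\}$ contains an induced $P_6$.
\end{proposition}
\begin{proof}
As $J$ is independent and anticomplete to $U$, the only edges among the six vertices are $yx$, $xb$, $b'x'$, $x'y'$ and possibly $bb'$.
If $bb'$ is an edge, we have an induced $P_6$. Otherwise, join $b$ to $b'$ by a shortest path with interior in $D$.
Since $D$ is anticomplete to $A$, the resulting path $y,x,b,\ldots,b',x',y'$ is induced, and it has at least seven vertices.
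\end{proof}

The next lemma is the key step. Within a set that has no crossing pairs, the neighbours of $U$ can be separated from $J$ by one of polynomially many sets.

\begin{lemma}\label{lem:cover}
Suppose that $A$ is $P_6$-free and that $X\subseteq A\setminus J$ contains no crossing pair.
Then there is a set $Z\in\cZ(A)$ such that $X\cap N(U)\subseteq Z$ and $Z\cap J=\emptyset$.
\end{lemma}
\begin{proof}
Put $X_0=X\cap N(U)$. We assume $X_0\ne\emptyset$, since otherwise $Z=\emptyset$ will do.
Take a clique tree of a chordal completion of $G[A]$ suitable for $J$.
No added edge is incident to $J$. Hence the subtrees $T_y$, $y\in J$, are pairwise disjoint, and the union of the bags of $T_y$ is $N[y]\cap A$.
Contract each of these subtrees to one node and give it this union as its bag.
We obtain a tree decomposition $(T,\beta)$ of $G[A]$, and from now on $T_v$ refers to this decomposition.
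For every node $t$, the set $B_t=\beta(t)\setminus J$ either belongs to $\cF(A)$ or equals $N_A(y)$ for some $y\in J$.

\medskip
\textbf{Claim 1.} \textit{If $x,x'\in X$ and the subtrees $T_x$ and $T_{x'}$ are disjoint, then $N_U(x)$ and $N_U(x')$ are comparable.}

\smallskip
\textit{Proof.} The two vertices share no bag, so they are non-adjacent and have no common neighbour in $J$.
Each of them has a neighbour in $J$, because $J$ is maximal. Thus $N_J(x)$ and $N_J(x')$ are incomparable.
The claim follows, since $x,x'$ is not a crossing pair.

\medskip
If $X_0\subseteq B_t$ for some node $t$, we take $Z=B_t$. Otherwise, for every node $t$ choose a vertex $p_t\in X_0\setminus B_t$ with $|N_U(p_t)|$ minimum,
and a vertex $b_t\in N_U(p_t)$. The subtree $T_{p_t}$ lies in one component of $T-t$. Let $f(t)$ be the neighbour of $t$ in that component.

\medskip
\textbf{Claim 2.} \textit{If $x\in X_0\setminus B_t$ and $T_x$ lies in a component of $T-t$ not containing $f(t)$, then $x$ is adjacent to $b_t$.}

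\smallskip
\textit{Proof.} By Claim 1, the sets $N_U(x)$ and $N_U(p_t)$ are comparable. The choice of $p_t$ then gives $N_U(p_t)\subseteq N_U(x)$.

\medskip
Every node $t$ selects the edge $tf(t)$, and $T$ has fewer edges than nodes. So there is an edge $st$ with $f(s)=t$ and $f(t)=s$. Let
\[
Z=B_s\cup B_t\cup N_A(b_s)\cup N_A(b_t).
\]
Then $Z\in\cZ(A)$, and $Z\cap J=\emptyset$ because $b_s,b_t\in U$. Consider $x\in X_0\setminus(B_s\cup B_t)$.
Its subtree avoids $s$ and $t$, so it lies on one side of the edge $st$, say on the side of $s$.
Then it lies in a component of $T-s$ not containing $t=f(s)$, and $x$ is adjacent to $b_s$ by Claim 2. Hence $X_0\subseteq Z$.
\end{proof}

\subsection{Traces in anchored pairs}

For $k\ge0$, define $c_k=c+k(2c+8)$. We can now prove the main counting result.

\begin{theorem}\label{thm:traces}
Let $(A,S)$ be an anchored pair in a $(P_6+kP_2)$-free graph $G$, and suppose that $A$ is $P_6$-free. Then $\tau(A,S)\le n^{c_k}$.
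\end{theorem}
\begin{proof}
We use induction on $k$. Let $(A,S)$ be anchored by $D$.
We divide the maximal independent sets $J$ of $A$ into three cases, and in each case bound the number of possible traces $U=S\setminus N(J)$.

\medskip
\textit{Case 1}: there is no crossing pair for $J$.
Lemma~\ref{lem:cover} with $X=A\setminus J$ gives a set $Z\in\cZ(A)$ that contains $N_A(U)$ and avoids $J$.
Every vertex of $S\setminus U$ has a neighbour in $J$, and therefore
\[
U=\{s\in S: N_A(s)\subseteq Z\}.
\]
By (\ref{eq:Z}), this case accounts for at most $n^c$ traces.

\medskip
If $k=0$, then Case 1 always holds by Proposition~\ref{prop:path}, and the theorem follows.
So let $k\ge1$ and suppose that $J$ has a crossing pair. Choose a crossing pair $x,x'$ for which the set
\[
L=N_J(x)\cup N_J(x')
\]
is as small as possible, and let $y,y',b,b'$ be its witnesses. By this choice, the set
\[
X=\{v\in A\setminus J: N_J(v)\subseteq L\setminus\{y\}\}
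\]
contains no crossing pair. Let $Z\in\cZ(A)$ be the set that Lemma~\ref{lem:cover} gives for $X$, and define
\[
A^*=A\setminus\bigl(Z\cup N(y)\cup N(y')\cup N(b)\cup N(b')\bigr).
\]
No vertex of $J$ has been removed, so $J$ is a maximal independent set of $A^*$.
Over all $J$, there are at most $n^{c+4}$ possibilities for $A^*$.

\medskip
\textit{Case 2}: $X\cap A^*\ne\emptyset$.
Choose $z\in X\cap A^*$ with $N_J(z)$ inclusionwise minimal, and let $u\in N_J(z)$.
Any $v\in A^*\setminus J$ with $N_J(v)\subseteq N_J(z)$ belongs to $X$, so $N_J(z)$ is also minimal over all of $A^*\setminus J$. Put
\[
A'=A^*\setminus N[\{z,u\}],\qquad R=N_{A^*}(z)\setminus N(u),\qquad S'=S\setminus N[\{z,u\}].
\]
By Lemma~\ref{lem:edge}, the set $J'=J\cap A'$ is a maximal independent set of $A'$, and $J\setminus J'=R\setminus N(J')$.
The vertex $z$ has no neighbour in $U$, since $z\in X\setminus Z$. Neither has $u$, since $u\in J$. Hence $U\subseteq S'$, and so
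\begin{equation}\label{eq:U}
U=\bigl(S'\setminus N(J')\bigr)\setminus N\bigl(R\setminus N(J')\bigr).
\end{equation}
Fix $A^*$, $z$ and $u$, and thereby $A'$, $R$ and $S'$. By (\ref{eq:U}), the set $U$ is determined by the traces of $J'$ on $R$ and on $S'$.
\begin{itemize}
\item The pair $(A',R)$ is anchored by $\{z\}$ in the $P_6$-free graph $G[A]$. By the case $k=0$, we have $\tau(A',R)\le n^c$.
\item The graph $G-N[\{z,u\}]$ is $(P_6+(k-1)P_2)$-free, because $zu$ is an edge.
It contains $A'$ and $S'$, and it contains $D$, because $D$ is anticomplete to $A$.
So $(A',S')$ is anchored by $D$ in this graph, and $\tau(A',S')\le n^{c_{k-1}}$ by induction.
\end{itemize}
Thus Case 2 accounts for at most $n^{c+4}\cdot n^2\cdot n^c\cdot n^{c_{k-1}}=n^{c_k-2}$ traces.

\medskip
\textit{Case 3}: $X\cap A^*=\emptyset$.
A vertex of $A^*\setminus J$ is then outside $X$ and non-adjacent to $y$, so it has a neighbour in $J\setminus L$. Consequently,
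\begin{equation}\label{eq:J}
J=A^*\setminus N(J\setminus L).
\end{equation}
Let $W=A^*\setminus N[\{x,x'\}]$. Then $J\cap W=J\setminus L$, and by (\ref{eq:J}) this is a maximal independent set of $W$.
By construction, $W$ is anticomplete to $D\cup\{x,x',y,y',b,b'\}$.
The latter set contains an induced $P_6$ by Proposition~\ref{prop:path}, so $W$ is $kP_2$-free.
Once $A^*$, $x$ and $x'$ are fixed, Corollary~\ref{cor:kP2} leaves at most $n^{2k-2}$ possibilities for $J\setminus L$,
and each of them determines $J$ by (\ref{eq:J}).
Thus Case 3 accounts for at most $n^{c+4}\cdot n^2\cdot n^{2k-2}\le n^{c_k-2}$ traces.

\medskip
Summing over the three cases gives $\tau(A,S)\le 3n^{c_k-2}\le n^{c_k}$.
\end{proof}

\subsection{Traces on potential maximal cliques}

The algorithm will combine partial solutions from several components of $G-\Omega$, where $\Omega$ is a potential maximal clique or a closed neighbourhood.
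The pairs that arise need not be anchored, but they reduce to anchored ones.

\begin{lemma}\label{lem:pmc}
Let $G=(V,E)$ be a $P_6$-free graph, and let $\Omega$ be a potential maximal clique of $G$ or a set of the form $N[y]$ with $y\in V$.
If $B$ is a union of components of $G-\Omega$, then $\tau(B,V\setminus B)\le n^{2c}$.
\end{lemma}
\begin{proof}
A vertex of $V\setminus B$ with no neighbour in $B$ belongs to every trace.
A vertex adjacent to all vertices of some component of $B$ belongs to no trace, since a maximal independent set of $B$ meets every component of $B$.
Let $S$ be the set of all other vertices of $V\setminus B$. Then $S\subseteq\Omega$ and $\tau(B,V\setminus B)=\tau(B,S)$. We may assume that $S\ne\emptyset$.

If $\Omega=N[y]$, then $(B,S)$ is anchored by $\{y\}$, and Theorem~\ref{thm:traces} with $k=0$ applies.
So let $\Omega$ be a potential maximal clique. For $b\in S$, let $\sigma(b)$ be the non-empty set of components of $B$ in which $b$ has a neighbour.

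We show that the sets $\sigma(b)$ are pairwise comparable.
Suppose that $C\in\sigma(b)\setminus\sigma(b')$ and $C'\in\sigma(b')\setminus\sigma(b)$ for some $b,b'\in S$.
The vertex $b$ has both a neighbour and a non-neighbour in the connected set $C$, so $C$ contains an edge $xy$ with $b$ adjacent to $x$ but not to $y$.
Choose an edge $x'y'$ in $C'$ for $b'$ in the same way. If $b$ and $b'$ are adjacent, then $y,x,b,b',x',y'$ is an induced $P_6$.
If they are not, then by Theorem~\ref{thm:BT}(b) both have neighbours in some component $D$ of $G-\Omega$, and $D$ differs from $C$ and $C'$.
A shortest path from $b$ to $b'$ with interior in $D$ then yields a longer induced path $y,x,b,\ldots,b',x',y'$. Both outcomes are impossible.

It follows that some component $C_0$ of $B$ belongs to every $\sigma(b)$, that is, $S\subseteq N(C_0)$. Hence $(B\setminus C_0,S)$ is anchored by $C_0$.

By Theorem~\ref{thm:BT}(a), there is a vertex $v\in\Omega\setminus N(C_0)$. Note that $v\notin S$.
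Let $D_0$ consist of $v$ and all components of $G-\Omega$ in which $v$ has a neighbour.
This set is connected and anticomplete to $C_0$, and $S\subseteq N(D_0)$ by Theorem~\ref{thm:BT}(b). Hence $(C_0,S)$ is anchored by $D_0$.
Observation~\ref{obs:product}(ii) and Theorem~\ref{thm:traces} now give
$\tau(B,S)\le\tau(B\setminus C_0,S)\,\tau(C_0,S)\le n^{2c}$.
\end{proof}

\section{WID in $(P_6+kP_2)$-free graphs}
\label{sec:alg}

In this section $k\ge0$ is fixed, and $G=(V,E)$ is a $(P_6+kP_2)$-free graph with a weight function $w$. All neighbourhoods are taken in $G$.

\begin{definition}
A set $Y\subseteq V$ \emph{represents} a set $J\subseteq V$ if $N[Y]=N[J]$ and $w(Y)\le w(J)$.
To \emph{prune} a list of sets is to keep, for every closed neighbourhood that occurs in the list, one member of minimum weight with that closed neighbourhood.
\end{definition}

A set that has a representative in a list still has one after pruning.
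Also, if $Y_i$ represents $J_i$ for $i=1,2$, and $Y_1\cap Y_2=J_1\cap J_2=\emptyset$, then $Y_1\cup Y_2$ represents $J_1\cup J_2$.

\subsection{Representatives in a $P_6$-free part}

Let $M$ be a set of at most $2k$ vertices such that $A=V\setminus N[M]$ is $P_6$-free. (For $k=0$ this means $M=\emptyset$ and $A=V$.) Define
\[
\cS=\cF(A)\cup\{N[y]\cap A: y\in A\}.
\]

\begin{proposition}\label{prop:few}
Let $B$ be either $A$ or a union of components of $A\setminus\Omega$ for some $\Omega\in\cS$.
Then the maximal independent sets of $B$ have at most $n^{2c+2kc_k}$ distinct closed neighbourhoods.
\end{proposition}
\begin{proof}
The closed neighbourhood of a maximal independent set of $B$ is the complement of its trace on $V\setminus B$, so we have to bound $\tau(B,V\setminus B)$.
The set $V\setminus B$ is the union of $A\setminus B$, $M$, and the sets $N(v)$ with $v\in M$.
We have $\tau(B,A\setminus B)\le n^{2c}$: this is trivial if $B=A$, and otherwise it is Lemma~\ref{lem:pmc} for $G[A]$.
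Next, $\tau(B,M)=1$, as $M$ is anticomplete to $A$.
Finally, for $v\in M$ the pair $(B,N(v))$ is anchored by $\{v\}$, so $\tau(B,N(v))\le n^{c_k}$ by Theorem~\ref{thm:traces}.
It remains to apply Observation~\ref{obs:product}(i).
\end{proof}

\begin{lemma}\label{lem:dp}
One can compute in polynomial time a list $\cL(A)$ of maximal independent sets of $A$ that contains a representative of every maximal independent set of $A$.
\end{lemma}
\begin{proof}
If $A=\emptyset$, we take $\cL(A)=\{\emptyset\}$, so let $A\ne\emptyset$.
A \emph{block} is either the set $A$ or a component of $A\setminus\Omega$ for some $\Omega\in\cS$. The blocks can be listed in polynomial time.
We say that $\Omega\in\cS$ \emph{splits} a block $C$ if $N_A(C)\subseteq\Omega$ and $\Omega\cap C\ne\emptyset$.
In this situation the components of $C\setminus\Omega$ are components of $A\setminus\Omega$, so they are blocks smaller than $C$.

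\medskip
\textit{The algorithm.} We process the blocks in order of non-decreasing size, and compute for each block $C$ a (possibly empty) list $\cL(C)$ of maximal independent sets of $C$.
For every $\Omega\in\cS$ that splits $C$, we do the following.
\begin{enumerate}
\item Let $D_1,\ldots,D_r$, $r\ge0$, be the components of $C\setminus\Omega$, and put $\cM_0=\{\emptyset\}$.
\item For $j=1,\ldots,r$, obtain $\cM_j$ by pruning $\{Y\cup Y': Y\in\cM_{j-1},\ Y'\in\cL(D_j)\}$.
\item Among the sets $Y$ and $Y\cup\{y\}$ with $Y\in\cM_r$ and $y\in C\cap\Omega$, record those that are maximal independent sets of $C$.
\end{enumerate}
The list $\cL(C)$ is obtained by pruning the list of all sets recorded for $C$.

The members of $\cM_j$ are maximal independent sets of $D_1\cup\dots\cup D_j$.
By Proposition~\ref{prop:few}, each of the lists $\cM_j$ and $\cL(C)$ has at most $n^{2c+2kc_k}$ members. Hence the algorithm runs in polynomial time.

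\medskip
\textit{Correctness.} Let $J$ be a maximal independent set of $A$, and let $\Gamma$ be a chordal completion of $G[A]$ suitable for $J$.
Call a block $C$ a \emph{$J$-block} if $N_A(C)$ is a clique of $\Gamma$ disjoint from $J$.
For such a block, $J\cap C$ is a maximal independent set of $C$.
We prove by induction on $|C|$ that $\cL(C)$ contains a representative of $J\cap C$ for every $J$-block $C$.
This suffices, since $A$ is a $J$-block.

First, $\Gamma$ has a maximal clique $K$ that contains $N_A(C)$ and meets $C$. This is clear if $C=A$.
Otherwise $C$ is connected, so in a clique tree of $\Gamma$ the nodes whose bags meet $C$ form a subtree.
This subtree and the subtrees $T_v$, $v\in N_A(C)$, intersect pairwise, and the Helly property provides $K$.
We now choose $\Omega\in\cS$ that splits $C$ in such a way that every component $D$ of $C\setminus\Omega$ is a $J$-block.

\smallskip
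\textit{Case 1}: $K\cap C\cap J=\emptyset$. Take $\Omega=K\in\cF(A)$.
The set $N_A(D)$ is contained in $K\cap(C\cup N_A(C))$, which is a clique of $\Gamma$ disjoint from $J$.
In this case $J\cap C\cap\Omega=\emptyset$.

\smallskip
\textit{Case 2}: there is a vertex $y\in K\cap C\cap J$. Take $\Omega=N[y]\cap A$.
The vertex $y$ has the same neighbours in $\Gamma$ as in $G[A]$, so $K\subseteq\Omega$, and $\Omega$ splits $C$.
The set $N_A(D)$ is contained in $N(y)$ and hence avoids $J$.
If two of its vertices were non-adjacent in $\Gamma$, then a shortest path of $\Gamma$ between them with interior in $D$,
together with $y$, would form an induced cycle of $\Gamma$ of length at least four. So $N_A(D)$ is a clique of $\Gamma$.
In this case $J\cap C\cap\Omega=\{y\}$.

\smallskip
Consider steps 1--3 for this $\Omega$. By induction, each $\cL(D_j)$ contains a representative of $J\cap D_j$.
Therefore $\cM_r$ contains a representative $Y\subseteq C\setminus\Omega$ of $J\cap(C\setminus\Omega)$.
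The set $Y$ in Case 1, and the set $Y\cup\{y\}$ in Case 2, is an independent subset of $C$ that represents $J\cap C$.
In particular its closed neighbourhood contains $C$, so it is recorded in step 3. Hence $\cL(C)$ contains a representative of $J\cap C$.
\end{proof}

\subsection{Extension to the whole graph}

For $k=0$, a lightest member of $\cL(V)$ is an optimal solution. For general $k$, we reach a $P_6$-free part by applying Lemma~\ref{lem:edge} at most $k$ times.

\begin{theorem}\label{thm:main}
For every fixed $k\ge0$, the WID problem with arbitrary rational weights can be solved in polynomial time for $(P_6+kP_2)$-free graphs.
\end{theorem}
\begin{proof}
Given a sequence $(z_1,u_1),\ldots,(z_m,u_m)$ of pairs of vertices, put $A_0=V$ and
\[
A_i=A_{i-1}\setminus N[\{z_i,u_i\}],\qquad R_i=N_{A_{i-1}}(z_i)\setminus N(u_i)\qquad (i=1,\ldots,m).
\]
Call the sequence \emph{valid} if $0\le m\le k$, each $z_iu_i$ is an edge of $G[A_{i-1}]$, and $A_m$ is $P_6$-free.
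There are $O(n^{2k})$ valid sequences. For each of them, we compute $\cL(A_m)$ by Lemma~\ref{lem:dp} with $M=\{z_1,u_1,\ldots,z_m,u_m\}$.
We extend every $Y\in\cL(A_m)$ by the rule
\[
Y_m=Y,\qquad Y_{i-1}=Y_i\cup(R_i\setminus N[Y_i])\qquad(i=m,\ldots,1).
\]
Among all resulting sets $Y_0$ that are maximal independent sets of $G$, we output one of minimum weight. This takes polynomial time.

To prove correctness, let $I$ be a maximal independent set of $G$ of minimum weight.
We build a sequence such that $I_i=I\cap A_i$ is a maximal independent set of $A_i$ for every $i$. This holds for $i=0$.
If $A_{i-1}$ is $P_6$-free, we stop. Otherwise $I_{i-1}\ne A_{i-1}$, and Lemma~\ref{lem:edge} gives an edge $z_iu_i$ of $G[A_{i-1}]$ such that $I_i$ is maximal in $A_i$ and
\begin{equation}\label{eq:ext}
I_{i-1}=I_i\cup(R_i\setminus N[I_i]).
\end{equation}
The first $i$ edges form an induced $iP_2$ anticomplete to $A_i$. So the construction stops after $m\le k$ steps, with a valid sequence.

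Let $Y\in\cL(A_m)$ represent $I_m$. Comparing the extension rule with (\ref{eq:ext}), we see by downward induction that $N[Y_i]=N[I_i]$ for all $i$,
and that the same vertices are added at every step. Thus $Y_0=Y\cup(I\setminus I_m)$ and $N[Y_0]=N[I]=V$.
The set $I\setminus I_m$ is independent and disjoint from $N[I_m]=N[Y]$, so $Y_0$ is independent. Hence $Y_0$ is a maximal independent set of $G$, and
$w(Y_0)=w(Y)+w(I\setminus I_m)\le w(I)$.
\end{proof}

\begin{corollary}\label{cor:wis}
For every fixed $k\ge0$, the WIS problem can be solved in polynomial time for $(P_6+kP_2)$-free graphs.
\end{corollary}
\begin{proof}
After the vertices of negative weight are deleted, some independent set of maximum weight is maximal. Apply Theorem~\ref{thm:main} with the weight function $-w$.
\end{proof}

\section{WID in $H$-free graphs}
\label{sec:dichotomy}

We recall the hardness results mentioned in the introduction.

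\begin{theorem}\label{thm:hard}
\textsc{Independent domination} is NP-hard in each of the following classes:
\begin{enumerate}
\item[(i)] graphs with no cycle of length less than $g$, for every fixed $g$ \cite{ZZ95,BL03};
\item[(ii)] line graphs \cite{YG80};
\item[(iii)] $2P_3$-free graphs \cite{Zve06}.
\end{enumerate}
\end{theorem}

Combining them with Theorem~\ref{thm:main}, we obtain the classification.

\begin{theorem}\label{thm:dichotomy}
If $H$ is an induced subgraph of $P_6+kP_2$ for some $k$, then WID can be solved in polynomial time for $H$-free graphs.
For every other graph $H$, \textsc{independent domination}, and hence WID, is NP-hard for $H$-free graphs.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. We turn to the second.
If $H$ has a cycle, then Theorem~\ref{thm:hard}(i) applies with $g=|V(H)|+1$.
If $H$ is a forest with a vertex of degree at least three, then it contains an induced claw. Line graphs are claw-free, so (ii) applies.
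If $H$ contains an induced $2P_3$, then (iii) applies.
In the remaining case, $H$ is a $2P_3$-free disjoint union of paths. At most one of the paths has more than two vertices,
and that path has at most six, since $P_7$ contains an induced $2P_3$. So $H$ is an induced subgraph of some $P_6+kP_2$.
\end{proof}

\section{Concluding remarks and open problems}

We have determined the complexity of WID in every class defined by a single forbidden induced subgraph.
Our method breaks down exactly where the problem becomes hard.
Take a clique $\{v,s_1,\ldots,s_m\}$ and attach to each $s_i$ a pendant path $s_i,x_i,y_i$. This graph is $2P_3$-free.
The pair $(A,S)$ with $A=\{x_1,y_1,\ldots,x_m,y_m\}$ and $S=\{s_1,\ldots,s_m\}$ is anchored by $\{v\}$, and yet $\tau(A,S)=2^m$.

Lozin, Malyshev, Mosca and Zamaraev \cite{LMMZ17} conjectured that WIS is polynomial-time solvable in every hereditary class in which WID is.
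Our results confirm this for classes of $H$-free graphs. Indeed, if WID is polynomial-time solvable in such a class,
then by Theorem~\ref{thm:dichotomy} either $\mathrm{P}=\mathrm{NP}$ or Corollary~\ref{cor:wis} applies. We do not settle the conjecture for other hereditary classes.

By Theorem~\ref{thm:dichotomy}, one forbidden induced subgraph cannot separate the weighted problem from the unweighted one.
Infinitely many can, as chordal graphs show. This suggests the following question.

\begin{problem}
Do \textsc{independent domination} and WID have the same complexity in every class defined by two forbidden induced subgraphs?
\end{problem}

Finally, the exponent in our running time is quadratic in $k$, and it is large even for $k=0$ because of Theorem~\ref{thm:GKPP}.

\begin{problem}
Find an algorithm for WID in $P_6$-free graphs whose running time is a polynomial of small degree.
\end{problem}

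\begin{thebibliography}{99}

\bibitem{BY89} E. Balas and C.S. Yu, On graphs with polynomially solvable maximum-weight clique problem, \emph{Networks} 19 (1989) 247--253.

\bibitem{BL03} R. Boliac and V. Lozin, Independent domination in finitely defined classes of graphs, \emph{Theoret. Comput. Sci.} 301 (2003) 271--284.

\bibitem{BT01} V. Bouchitt\'e and I. Todinca, Treewidth and minimum fill-in: grouping the minimal separators, \emph{SIAM J. Comput.} 31 (2001) 212--232.

\bibitem{BM18} A. Brandst\"adt and R. Mosca, Maximum weight independent set for $\ell$claw-free graphs in polynomial time, \emph{Discrete Appl. Math.} 237 (2018) 57--64.

\bibitem{BTV11} B.-M. Bui-Xuan, J.A. Telle and M. Vatshelle, Boolean-width of graphs, \emph{Theoret. Comput. Sci.} 412 (2011) 5187--5204.

\bibitem{Cha04} G.J. Chang, The weighted independent domination problem is NP-complete for chordal graphs, \emph{Discrete Appl. Math.} 143 (2004) 351--352.

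\bibitem{Far82} M. Farber, Independent domination in chordal graphs, \emph{Oper. Res. Lett.} 1 (1982) 134--138.

\bibitem{Far89} M. Farber, On diameters and radii of bridged graphs, \emph{Discrete Math.} 73 (1989) 249--260.

\bibitem{FV10} F.V. Fomin and Y. Villanger, Finding induced subgraphs via minimal triangulations, in \emph{Proc. STACS 2010}, 383--394.

\bibitem{GL20} P. Gartland and D. Lokshtanov, Independent set on $P_k$-free graphs in quasi-polynomial time, in \emph{Proc. FOCS 2020}, 613--624.

\bibitem{GKPP22} A. Grzesik, T. Klimo\v{s}ov\'a, M. Pilipczuk and M. Pilipczuk, Polynomial-time algorithm for maximum weight independent set on $P_6$-free graphs,
\emph{ACM Trans. Algorithms} 18 (2022) 4:1--4:57. The result used here is Theorem 2 of arXiv:1707.05491.

\bibitem{LVV14} D. Lokshtanov, M. Vatshelle and Y. Villanger, Independent set in $P_5$-free graphs in polynomial time, in \emph{Proc. SODA 2014}, 570--581.

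\bibitem{LMMZ17} V. Lozin, D. Malyshev, R. Mosca and V. Zamaraev, More results on weighted independent domination, \emph{Theoret. Comput. Sci.} 700 (2017) 63--74.

\bibitem{LMMZ20} V. Lozin, D. Malyshev, R. Mosca and V. Zamaraev, Independent domination versus weighted independent domination, \emph{Inform. Process. Lett.} 156 (2020) 105914.

\bibitem{LMP15} V. Lozin, R. Mosca and C. Purcell, Independent domination in finitely defined classes of graphs: polynomial algorithms, \emph{Discrete Appl. Math.} 182 (2015) 2--14.

\bibitem{YG80} M. Yannakakis and F. Gavril, Edge dominating sets in graphs, \emph{SIAM J. Appl. Math.} 38 (1980) 364--372.

\bibitem{Zve06} I.E. Zverovich, Satgraphs and independent domination. Part 1, \emph{Theoret. Comput. Sci.} 352 (2006) 47--56.

\bibitem{ZZ95} I.E. Zverovich and V.E. Zverovich, An induced subgraph characterization of domination perfect graphs, \emph{J. Graph Theory} 20 (1995) 375--395.

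\end{thebibliography}

\end{document}
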